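\documentclass[a4paper,10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{para}[thm]{}
\newtheorem{exa}[thm]{Example}

\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\Ind}{\mathsf{Ind}}
\newcommand{\yo}{\mathsf{y}}
\newcommand{\ash}{\mathsf{a}}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator{\Sh}{Sh}

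\title{Enough points up to $\aleph_1$, and no further}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a topos has enough points if it has a complete site whose topology is generated by a coverage with at most $\aleph_1$ sieves on each object. Completeness is modelled on \v{C}ech-completeness. It holds for the $\omega$-woven sites of Di Liberti and Rogers, for finitary sites, and for every site of an exponentiable topos. In particular, exponentiable topoi with a site of size $\aleph_1$ have enough points. The bound is optimal: we construct in ZFC a locally finitely presentable topos with $\aleph_2$ finitely presentable objects and no points. Under GCH, no such gain of one cardinal is possible for $\kappa$-points when $\kappa$ is uncountable and regular.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{The landscape}
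The question studied here is how large a topos can be before compactness stops guaranteeing that it has enough points. Two classical theorems frame it. Deligne proved that locally coherent topoi have enough points, whatever their size \cite[Expos\'e VI, 9.0]{SGA4}. Makkai and Reyes proved the same for countable sites with pullbacks and countably many generating covers, with no compactness assumption \cite[6.2.4]{MR}. Esp\'indola \cite{Esp} and Esp\'indola and Kanalas \cite{EK} obtained infinitary versions. These produce \emph{$\kappa$-points}, that is, points whose inverse image preserves limits of size $<\kappa$.

Coherence asks that compact objects generate and that they be stable under pullback. For locales stability is superfluous, since Hofmann and Lawson showed that every locally compact locale is spatial \cite{HL}. It is therefore natural to ask about locally finitely presentable topoi, exponentiable topoi, and finitary sites without pullbacks (see \cite[\S 7.2.1]{Rog} and \cite{DLR}).

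\subsection*{Recent progress}
Di Liberti and Rogers extracted from Deligne's proof the notion of an \emph{improvement} of a point, and used it to unify and extend the completeness theorems for topoi just recalled. They call a site \emph{$\kappa$-woven} when its topology is generated, in a suitable sense, by at most $\kappa$ covers of each object.

\begin{thm*}[Di Liberti and Rogers, {\cite[\S\S 3.3, 3.4, 4.1]{DLR}}]
For $\kappa$ regular, the sheaves on a $\kappa$-woven site with limits of cochains of length $<\kappa$ form a topos with enough $\kappa$-points. In particular, a locally finitely presentable topos has enough points if the slices of its category of finitely presentable objects are essentially countable.
\end{thm*}

They had conjectured that countability could be dropped from the last statement. Marqu\`es refuted this by showing that the pointless Malitz--Gregory topos is locally finitely presentable \cite{Mar}. His site has more than $2^{\aleph_0}$ objects, so the sizes from $\aleph_1$ to $2^{\aleph_0}$ remained undecided.

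\subsection*{Contribution and structure of the paper}
We determine the exact threshold. Section~\ref{sec:towers} introduces towers, which present the countable points that we work with. Section~\ref{sec:improve} proves a version of the core theorem of \cite{DLR} in which only small points need to be improved. It then shows that suitable towers can always be improved when the site is \emph{complete} (Definition~\ref{def:complete}). Section~\ref{sec:results} draws the consequences.

\begin{thm*}[\ref{thm:main}]
Let $(\Ccal,J)$ be a complete site. If $J$ is generated by a coverage with at most $\aleph_1$ sieves on each object, then $\Sh(\Ccal,J)$ has enough points.
\end{thm*}

No limits are assumed in $\Ccal$. Every $\omega$-woven site is complete, so this extends the theorem of Di Liberti and Rogers for ordinary points. Finitary sites and all sites of exponentiable topoi are complete too, which gives the following.

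\begin{thm*}[\ref{cor:exp} and \ref{cor:lfp}]
An exponentiable topos which has a site with at most $\aleph_1$ arrows has enough points. So does a locally finitely presentable topos in which each slice of the category of finitely presentable objects is equivalent to a category with at most $\aleph_1$ arrows.
\end{thm*}

Section~\ref{sec:sharp} shows that completeness cannot be omitted and that $\aleph_1$ cannot be raised.

\begin{thm*}[\ref{thm:aleph2}]
There is a non-degenerate, atomic, locally finitely presentable topos with no points whose category of finitely presentable objects is equivalent to one with $\aleph_2$ arrows.
\end{thm*}

These results are theorems of ZFC. Finally, Theorem~\ref{thm:kappa} shows that for uncountable $\kappa$ the bound $\kappa$ of Di Liberti and Rogers cannot be raised to $\kappa^+$, even when every generating cover is a single arrow. There we assume $2^{<\kappa}\leq\kappa^+$, and we do not know whether this assumption can be removed.

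The divide between $\aleph_1$ and $\aleph_2$ is familiar in model theory, and we borrow from that literature. Knight, Kueker and Shelah showed that a complete theory of size $\aleph_1$ with dense isolated types has an atomic model (see \cite{Kni} and the introduction of \cite{LS}). Likewise, amalgamation classes of size $\aleph_1$ have Fra\"iss\'e limits \cite{DPSS,KMS}. The case of the atomic topology in Theorem~\ref{thm:main} is essentially this last fact, and the idea of amalgamating along a cofinal sequence comes from there. The additional difficulty for us is that a cover may have many arrows, and no finite stage reveals which of them to choose. Our example at $\aleph_2$ uses a simplified form of a class of finite structures due to Laskowski and Shelah \cite{LS}. What we add is the proof that the resulting topos is locally finitely presentable.

\section{Towers}\label{sec:towers}

Throughout, topos means Grothendieck topos, and $(\Ccal,J)$ is a small category with a Grothendieck topology. We write $\yo$ for the Yoneda embedding and $\ash$ for sheafification, and we compose arrows from right to left. Standard facts about sites are taken from \cite{MM}.

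\subsection{Definitions}

\begin{para}[Points and their elements]
By Diaconescu's theorem, the points of $\PSh(\Ccal)$ are the flat functors $p:\Ccal\to\Set$, that is, the filtered colimits of functors $\Ccal(c,-)$. For $f:d\to c$ and $v\in p(d)$ we write $f\cdot v$ for $p(f)(v)$. A set $G$ of elements \textbf{generates} $p$ if every element has the form $f\cdot v$ with $v\in G$.

Let $S$ be a sieve on $c$. An element $u\in p(c)$ \textbf{lifts to} $S$ if $u=f\cdot v$ for some $f\in S$ and some $v$. Otherwise it \textbf{avoids} $S$. The elements lifting to $S$ form the subset $p^*(S)$ of $p^*(\yo c)=p(c)$. Given a set $\Bcal(c)$ of sieves on each object $c$, we call $p$ \textbf{$\Bcal$-continuous} if every $u\in p(c)$ lifts to every $S\in\Bcal(c)$. The points of $\Sh(\Ccal,J)$ are the $J$-continuous flat functors.
\end{para}

\begin{para}[Closed sieves]
The closure of a sieve $S$ is $\overline S=\{f\mid f^*S\text{ covers}\}$. For a set $F$ of arrows into $c$, we write $\langle F\rangle$ for the sieve it generates and $\overline F$ for the closure of $\langle F\rangle$. Closed sieves are stable under pullback, and those on $c$ form the lattice of subobjects of $\ash\yo c$. A sieve is \textbf{proper} if it is not maximal. A proper closed sieve contains no covering sieve.
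\end{para}

\begin{defn}[Character and weight]
A \textbf{coverage} $\Bcal$ assigns a set $\Bcal(c)$ of sieves to each object $c$, so that for $f:d\to c$ and $S\in\Bcal(c)$ the sieve $f^*S$ contains a member of $\Bcal(d)$. Let $\lambda$ be an infinite cardinal. The site has \textbf{character $\leq\lambda$} if $J$ is the least topology containing some coverage $\Bcal$ with $|\Bcal(c)|\leq\lambda$ for all $c$. A topos has \textbf{weight $\leq\lambda$} if it has a site with at most $\lambda$ arrows.
\end{defn}

The sieves generated by a warp in the sense of \cite[\S 3.3]{DLR} form a coverage generating $J$. Hence $\omega$-woven sites have countable character.

\begin{lem}[Checking continuity]\label{lem:cont}
Let $\Bcal$ be a coverage and let $p$ be a flat functor generated by $G$. Suppose that each $v\in G\cap p(d)$ lifts to every member of $\Bcal(d)$, for all $d$. Then $p$ is continuous for the topology generated by $\Bcal$.
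\end{lem}
\begin{proof}
Let $u=f\cdot v$ with $f:d\to c$ and $v\in G$, and let $S\in\Bcal(c)$. Then $v$ lifts to a member of $\Bcal(d)$ contained in $f^*S$, so $u$ lifts to $S$. Thus $p$ is $\Bcal$-continuous.

Let $J_p(c)$ consist of the sieves $S$ on $c$ such that, for all $f:d\to c$, every element of $p(d)$ lifts to $f^*S$. Since $\Bcal$ is a coverage, $\Bcal\subseteq J_p$. It remains to see that $J_p$ is a topology, and only transitivity needs an argument. Suppose that $S\in J_p(c)$ and that $g^*R\in J_p$ for all $g\in S$. Given $f:d\to c$ and $u\in p(d)$, write $u=h\cdot v$ with $fh\in S$. Then write $v=k\cdot w$ with $fhk\in R$. This shows that $u$ lifts to $f^*R$.
\end{proof}

\begin{lem}[Expressing \emph{enough points} with sieves]\label{lem:enough}
Suppose that for every proper closed sieve $A$, some point of $\Sh(\Ccal,J)$ has an element avoiding $A$. Then $\Sh(\Ccal,J)$ has enough points.
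\end{lem}
\begin{proof}
Given distinct maps $f,g:Y\to X$ of sheaves, choose $z:\yo c\to Y$ with $fz\neq gz$. The equalizer $A$ of $fz$ and $gz$ is a proper sieve, and it is closed because $X$ is a sheaf. Inverse images preserve equalizers. So if some element of $p(c)$ avoids $A$, then $p^*f\neq p^*g$.
\end{proof}

\subsection{Expressing conditions with towers}

\begin{defn}[Tower]
A \textbf{tower} is a diagram $c_0\leftarrow c_1\leftarrow\cdots$ in $\Ccal$. We write $t_{mn}:c_m\to c_n$ for its transition maps ($m\geq n$). Its \textbf{point} is the flat functor $p=\colim_n\Ccal(c_n,-)$, which is generated by the classes $u_n\in p(c_n)$ of the identities. A flat functor isomorphic to one of this form is \textbf{sequential}.

The tower \textbf{meets} a sieve $S$ on $c_n$ if $t_{mn}\in S$ for some $m\geq n$, and hence for all large $m$. It is \textbf{$\Bcal$-generic} if it meets every member of $\Bcal(c_n)$, for every $n$.
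\end{defn}

\begin{lem}[Towers and their points]\label{lem:towers}
Let $p$ be the point of a tower $(c_n)$.
\begin{enumerate}
\item For $h:c_n\to c$ and a sieve $S$ on $c$, the element $h\cdot u_n$ lifts to $S$ if and only if the tower meets $h^*S$.
\item For a coverage $\Bcal$, the functor $p$ is $\Bcal$-continuous if and only if the tower is $\Bcal$-generic.
\end{enumerate}
Moreover, the colimit of a non-empty countable chain of sequential functors is sequential.
\end{lem}
\begin{proof}
If $ht_{mn}\in S$, then $h\cdot u_n=ht_{mn}\cdot u_m$ lifts to $S$. Conversely, if $h\cdot u_n=fk\cdot u_l$ with $f\in S$, then $ht_{mn}=fkt_{ml}\in S$ for large $m$. This proves (1), and (2) follows by Lemma~\ref{lem:cont}.

For the last claim, by cofinality we need only consider a chain $p_0\to p_1\to\cdots$ of length $\omega$. Let $(c^k_n)_n$ be a tower for $p_k$. Represent the images in $p_{k+1}$ of the generators of $p_k$, one after the other, by arrows $c^{k+1}_{m_n}\to c^k_n$ with $m_0<m_1<\cdots$. The two composites $c^{k+1}_{m_{n+1}}\to c^k_n$ represent the same element, so they agree once $m_{n+1}$ is large enough. Thus, after passing to a subtower for $p_{k+1}$, the map $p_k\to p_{k+1}$ is induced by a natural transformation of towers. Doing this for $k=0,1,\dots$ in turn gives a diagram $(\omega\times\omega)\op\to\Ccal$ presenting $\colim_kp_k$. Its diagonal is cofinal.
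\end{proof}

\begin{para}[Scheduling countably many covers]\label{para:schedule}
Let $\Bcal_0$ be a \textbf{countable coverage}, meaning that each $\Bcal_0(c)$ is countable. List the members of $\Bcal_0(c)$ together with the maximal sieve as $R_0(c),R_1(c),\dots$, allowing repetitions. For a finite tower $\delta=(d_0\leftarrow\cdots\leftarrow d_k)$ with transition maps $s_{ji}$, put
\[R(\delta)=\bigcap_{i,j\leq k}s_{ki}^*R_j(d_i).\]
This sieve covers $d_k$ in every topology containing $\Bcal_0$. A finite or infinite tower $(d_k)$ is \textbf{scheduled} if $s_{k+1,k}\in R(d_0\leftarrow\cdots\leftarrow d_k)$ whenever $d_{k+1}$ is defined. An infinite scheduled tower is $\Bcal_0$-generic, because $s_{k+1,i}\in R_j(d_i)$ for $k\geq i,j$.
\end{para}

\begin{lem}[Starting a tower]\label{lem:start}
Let $\Bcal_0$ be a countable coverage. Let $A$ be a proper sieve on $c$ which is closed for some topology containing $\Bcal_0$. Then there is a $\Bcal_0$-generic tower with $d_0=c$ which does not meet $A$.
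\end{lem}
\begin{proof}
Suppose we have a scheduled tower $\delta=(d_0\leftarrow\cdots\leftarrow d_k)$ with $s_{k0}\notin A$. The sieve $s_{k0}^*A$ is proper and closed, so it does not contain $R(\delta)$. Choose $s_{k+1,k}\in R(\delta)\setminus s_{k0}^*A$ and continue.
\end{proof}

\section{Improving small points}\label{sec:improve}

\subsection{A core theorem with a size bound}

The next definition is that of \cite[\S 2.1]{DLR}, with a closed sieve in place of a pair of elements to be kept distinct.

\begin{defn}[Improvement]
Let $p$ be a flat functor, let $a$ be an element of $p$ avoiding a closed sieve $A$, and let $w\in p(e)$ and $S\in J(e)$. An \textbf{improvement} of $p$ for the data $(a,A,w,S)$ is a morphism of flat functors $\nu:p\to q$ such that $\nu(w)$ lifts to $S$ and $\nu(a)$ avoids $A$.
\end{defn}

\begin{thm}[Bounded core theorem]\label{thm:core}
Let $(\Ccal,J)$ have character $\leq\lambda$. Suppose that $\Pcal$ is a class of flat functors such that:
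\begin{enumerate}
\item each member of $\Pcal$ is generated by at most $\lambda$ elements;
\item $\Pcal$ is closed under colimits of non-empty chains of length $<\lambda$;
\item each $p\in\Pcal$ has, for all data, an improvement $p\to q$ with $q\in\Pcal$;
\item every proper closed sieve is avoided by an element of some member of $\Pcal$.
\end{enumerate}
Then $\Sh(\Ccal,J)$ has enough points.
\end{thm}
\begin{proof}
Let $\Bcal$ be a coverage witnessing the character. We may assume that it contains the maximal sieves. Fix a surjection $\alpha\mapsto(\beta(\alpha),\gamma(\alpha))$ from $\lambda$ to $\lambda\times\lambda$ with $\beta(\alpha)\leq\alpha$. One exists because $\lambda$ splits into $\lambda$ unbounded subsets.

Given a proper closed sieve $A$, use (4) to find $p_0\in\Pcal$ and an element $a$ of $p_0$ avoiding $A$. We build a chain $(p_\alpha)_{\alpha\leq\lambda}$, with $p_\alpha\in\Pcal$ for $\alpha<\lambda$, along which the image of $a$ avoids $A$. As soon as $p_\beta$ is defined, for $\beta<\lambda$, choose a generating set $G_\beta$ of size $\leq\lambda$. Then list in order type $\lambda$, with repetitions, all pairs $(w,S)$ with $w\in G_\beta\cap p_\beta(e)$ and $S\in\Bcal(e)$ for some $e$.
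\begin{itemize}
\item To define $p_{\alpha+1}$, let $(w,S)$ be entry $\gamma(\alpha)$ of the list for $p_{\beta(\alpha)}$. Apply (3) to $p_\alpha$, the sieves $A$ and $S$, and the images of $a$ and $w$.
\item At a limit ordinal take the colimit, which lies in $\Pcal$ below $\lambda$ by (2). The image of $a$ still avoids $A$, since an equation $a=f\cdot v$ in a filtered colimit holds at some earlier stage.
\end{itemize}
The flat functor $p_\lambda$ is generated by the images of the $G_\beta$. Each of these elements lifts to every member of $\Bcal$ on its object. So $p_\lambda$ is $J$-continuous by Lemma~\ref{lem:cont}, and Lemma~\ref{lem:enough} applies.
\end{proof}

\begin{rem}[Comparison with the original]
The transfinite iteration is the one used by Deligne and in \cite{DLR}, where every point of the ambient topos is required to admit improvements. We have only kept track of which points actually occur. For $\lambda=\aleph_1$ this lets us stay among sequential points.
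\end{rem}

\subsection{Complete sites}

The following definition imitates Frol\'ik's description of \v{C}ech-complete spaces by complete sequences of covers \cite{Fro}.

\begin{defn}[Complete site]\label{def:complete}
A tower $(c_n)$ is \textbf{compact} if, for every $n$ and every $S\in J(c_n)$, it meets $\overline F$ for some finite $F\subseteq S$. The site $(\Ccal,J)$ is \textbf{complete} if there is a countable coverage $\Bcal_0\subseteq J$ such that every $\Bcal_0$-generic tower is compact.
\end{defn}

\begin{exa}[The two classical hypotheses]\label{exa:complete}
\leavevmode
\begin{enumerate}
\item A site of countable character is complete. Indeed, let $\Bcal_0$ be a countable coverage generating $J$. By Lemmas~\ref{lem:cont} and~\ref{lem:towers}, a $\Bcal_0$-generic tower meets every $S\in J(c_n)$. If $t_{mn}\in S$, take $F=\{t_{mn}\}$.
\item A site is \textbf{finitary} if every covering sieve contains a finite covering family. In that case every tower is compact, so the site is complete with $\Bcal_0$ empty.
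\end{enumerate}
\end{exa}

\begin{defn}[Locally compact topos]
A subobject $U$ of $X$ is \textbf{relatively compact} if, whenever $X$ is a directed union of subobjects, one of them contains $U$. We call a topos \textbf{locally compact} if every object is the union of its relatively compact subobjects.
\end{defn}

\begin{prop}[Local compactness provides completeness]\label{prop:lc}
Every site of a locally compact topos is complete.
\end{prop}
\begin{proof}
Let $Q(c)$ be the sieve of arrows $f$ into $c$ with the following property: for each $S\in J(c)$ there is a finite $F\subseteq S$ with $f\in\overline F$.

Take $f\in Q(c)$, $g:c\to e$ and $S\in J(e)$. There is a finite $F\subseteq g^*S$ with $f\in\overline F$. Then $gF\subseteq S$ and $gf\in\overline{gF}$. Hence $Q(c)\subseteq g^*Q(e)$, and $\Bcal_0(c)=\{Q(c)\}$ defines a countable coverage.

For $S\in J(c)$, the closed sieves $\overline F$ with $F\subseteq S$ finite form a directed family of subobjects with union $\ash\yo c$. So every closed sieve that is relatively compact in $\ash\yo c$ is contained in $Q(c)$. By local compactness, $Q(c)$ covers. Finally, a tower meeting every $Q(c_n)$ is compact by the definition of $Q$.
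\end{proof}

\begin{lem}[Weight bounds character]\label{lem:weight}
If $(\Ccal,J)$ is complete and $\Ccal$ has at most $\lambda$ arrows, with $\lambda$ infinite, then $(\Ccal,J)$ has character $\leq\lambda$.
\end{lem}
\begin{proof}
Let $\Bcal_0$ witness completeness. Obtain $\Bcal$ by adding to it all $J$-covering sieves of the form $f^*\langle F\rangle$, where $F$ is a finite set of arrows into the codomain of $f$. This is a coverage with at most $\lambda$ sieves. It generates a topology $J'\subseteq J$.

Suppose that $S\in J(c)$ is not $J'$-covering, so that its $J'$-closure $A$ is proper. Lemma~\ref{lem:start} gives a $\Bcal_0$-generic tower $(d_k)$ with $d_0=c$ which does not meet $A$. This tower is compact, so $s_{k0}^*\langle F\rangle$ is $J$-covering for some $k$ and some finite $F\subseteq S$. That sieve belongs to $\Bcal$ and is contained in $s_{k0}^*S$. Hence $s_{k0}\in A$, a contradiction.
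\end{proof}

\subsection{Finding improvements without pullbacks}

Deligne improves a point by pulling a cover back to it. Without pullbacks, we refine the cover one level of the tower at a time. Compactness lets us keep only finitely many candidates at each level, and we postpone the choice among them to the end.

\begin{prop}[Generic towers can be improved]\label{prop:improve}
Let $(\Ccal,J)$ be complete, as witnessed by $\Bcal_0$, and let $p$ be the point of a $\Bcal_0$-generic tower $(c_n)$. For all data $(a,A,w,S)$ there is an improvement $p\to q$ in which $q$ is the point of a $\Bcal_0$-generic tower.
\end{prop}
\begin{proof}
After discarding finitely many terms of the tower, we have $a=h\cdot u_0$ and $w=h'\cdot u_0$ for some arrows $h,h'$. By Lemma~\ref{lem:towers}(1), we may replace $A$ by $h^*A$ and $S$ by $h'^*S$. So assume that $A$ and $S$ are sieves on $c_0$ and that $a=w=u_0$. Then
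\begin{equation}\label{eq:live}
t_{m0}\notin A\quad\text{for all }m.
\end{equation}

We will choose integers $0=m_0<m_1<\cdots$. A \emph{ladder of length $k$} is a commutative diagram
\[\begin{tikzcd}
d_0\arrow[d,"g_0"'] & d_1\arrow[l]\arrow[d,"g_1"'] & \cdots\arrow[l] & d_k\arrow[l]\arrow[d,"g_k"]\\
c_{m_0} & c_{m_1}\arrow[l] & \cdots\arrow[l] & c_{m_k}\arrow[l]
\end{tikzcd}\]
in which $g_0\in S$, the lower row consists of transition maps, and the upper row is scheduled in the sense of \ref{para:schedule}. We call $g_k$ its \emph{last rung}. We construct finite sets $L_k$ of ladders of length $k$, with sets of last rungs $F_k$, such that:
\begin{itemize}
\item[(a)] each member of $L_{k+1}$ extends a member of $L_k$;
\item[(b)] $t_{m_{k+1}m_k}\in\overline{F_k}$.
\end{itemize}

The tower $(c_n)$ is compact. This gives a finite $F_0\subseteq S$ and an integer $m_1>0$ satisfying (b). We regard $F_0$ as the set $L_0$.

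Suppose that $L_k$ and $m_{k+1}$ are given, and put $t=t_{m_{k+1}m_k}$. Let $T$ be the set of arrows $g$ into $c_{m_{k+1}}$ for which there are a ladder in $L_k$, with upper row $\delta$ and last rung $g_k$, and an arrow $s\in R(\delta)$ such that $tg=g_ks$. This is a sieve, and we claim that it covers. By (b), the sieve $t^*\langle F_k\rangle$ covers. If $g$ belongs to it, then $tg=g_kr$ for some ladder in $L_k$ and some arrow $r$, so $g^*T$ contains the covering sieve $r^*R(\delta)$. The claim follows by transitivity.

By compactness, there are a finite $F_{k+1}\subseteq T$ and an integer $m_{k+2}>m_{k+1}$ satisfying (b). For each $g\in F_{k+1}$, choose one ladder in $L_k$ and one arrow $s$ witnessing $g\in T$. Together with $g$ they form a ladder of length $k+1$. Let $L_{k+1}$ consist of these ladders. This completes the construction.

Call a ladder of length $k$ \emph{live} if $t_{m_k0}\,g_k\notin A$. Since $A$ is a sieve, truncations of live ladders are live. Moreover, every $L_k$ contains a live ladder. Otherwise the closed sieve $t_{m_k0}^*A$ would contain $F_k$, and hence $\overline{F_k}$. Then (b) would give $t_{m_{k+1}0}\in A$, contrary to \eqref{eq:live}.

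Thus the live members of the $L_k$ form a forest whose levels are finite and non-empty. By K\H{o}nig's lemma there is an infinite ladder all of whose truncations are live. Its upper row $(d_k)$ is scheduled, and therefore $\Bcal_0$-generic. Let $q$ be the point of this tower, with generators $v_k$. The rungs induce a morphism $\nu:p\to q$ with $\nu(u_0)=g_0\cdot v_0$. This element lifts to $S$ because $g_0\in S$. It avoids $A$ by Lemma~\ref{lem:towers}(1), because $g_0s_{k0}=t_{m_k0}\,g_k\notin A$ for all $k$.
\end{proof}

\section{Completeness results at \texorpdfstring{$\aleph_1$}{aleph-1}}\label{sec:results}

\subsection{Woven and finitary sites}

\begin{thm}\label{thm:main}
Let $(\Ccal,J)$ be a complete site of character $\leq\aleph_1$. Then $\Sh(\Ccal,J)$ has enough points. In particular, this holds for every complete site with at most $\aleph_1$ arrows.
\end{thm}
\begin{proof}
Let $\Bcal_0$ witness completeness, and let $\Pcal$ be the class of sequential $\Bcal_0$-continuous functors. By Lemma~\ref{lem:towers}(2), these are the points of $\Bcal_0$-generic towers. We check the hypotheses of Theorem~\ref{thm:core} with $\lambda=\aleph_1$.

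Sequential functors are countably generated, which gives (1). The colimit of a non-empty countable chain in $\Pcal$ is sequential by Lemma~\ref{lem:towers}. It is $\Bcal_0$-continuous because each of its elements comes from a term of the chain. This gives (2). Condition (3) is Proposition~\ref{prop:improve}, and (4) follows from Lemmas~\ref{lem:start} and~\ref{lem:towers}(1).

The last statement follows from Lemma~\ref{lem:weight}.
\end{proof}

By Example~\ref{exa:complete}(1), the theorem applies to all $\omega$-woven sites. By Example~\ref{exa:complete}(2), it also gives a form of Deligne's theorem which needs neither pullbacks nor the functorial coamalgamation used in \cite[\S 4.1]{DLR}.

\begin{cor}[Finitary sites]\label{cor:finitary}
The sheaves on a finitary site of character $\leq\aleph_1$ form a topos with enough points.
\end{cor}

\subsection{Exponentiable topoi}

Johnstone and Joyal proved that a topos $\Ecal$ is exponentiable if and only if it is a continuous category, meaning that $\colim:\Ind(\Ecal)\to\Ecal$ has a left adjoint \cite{JJ}. The next lemma is a standard consequence, and we include the short proof.

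\begin{lem}\label{lem:exp}
Exponentiable topoi and locally finitely presentable topoi are locally compact.
\end{lem}
\begin{proof}
Let $L$ be left adjoint to $\colim$. The right adjoint of $\colim$ is the fully faithful embedding $\Ecal\to\Ind(\Ecal)$, so the unit $X\to\colim LX$ is invertible. Write $LX$ as an ind-object $(X_i)$. Then $X$ is the union of the images of the maps $X_i\to X$.

Suppose that $X$ is a directed union of subobjects $U_j$. Transposing $X\cong\colim_jU_j$ gives a map of ind-objects $(X_i)\to(U_j)$ whose colimit is the identity of $X$. So each $X_i\to X$ factors through some $U_j$. Hence its image is relatively compact.

In the locally finitely presentable case, use instead the images of the maps from finitely presentable objects to $X$.
\end{proof}

\begin{cor}\label{cor:exp}
Let $\Ecal$ be a locally compact topos, for instance an exponentiable one. Suppose that the terminal object is covered by objects $X$ such that $\Ecal/X$ has weight $\leq\aleph_1$. Then $\Ecal$ has enough points.
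\end{cor}
\begin{proof}
Each $\Ecal/X$ is locally compact, because subobjects in a slice are computed in $\Ecal$. By Proposition~\ref{prop:lc} and Theorem~\ref{thm:main}, it has enough points. The geometric morphisms $\Ecal/X\to\Ecal$ are jointly surjective.
\end{proof}

\begin{cor}\label{cor:lfp}
Let $\Ecal$ be a locally finitely presentable topos, and let $\Ecal_{\mathrm{fp}}$ be its category of finitely presentable objects. If every slice of $\Ecal_{\mathrm{fp}}$ is equivalent to a category with at most $\aleph_1$ arrows, then $\Ecal$ has enough points.
\end{cor}
\begin{proof}
The objects $X$ of $\Ecal_{\mathrm{fp}}$ cover the terminal object. The full subcategory $\Ecal_{\mathrm{fp}}/X$ generates $\Ecal/X$, so it underlies a site for $\Ecal/X$. Apply Lemma~\ref{lem:exp} and Corollary~\ref{cor:exp}.
\end{proof}

\section{Delimiting the class of topoi with enough points}\label{sec:sharp}

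\subsection{Completeness cannot be omitted}

\begin{exa}[Collapsing $\omega_1$]
We recall a classical example. Let $\Ccal$ be the poset of finite partial functions from $\omega$ to $\omega_1$, ordered by reverse inclusion. For each $\alpha<\omega_1$, cover each object by its extensions which take the value $\alpha$. This coverage has $\aleph_1$ sieves. They are all dense, so the topos is non-degenerate. A point would give a partial surjection from $\omega$ onto $\omega_1$, so there are no points.
\end{exa}

\subsection{A pointless topos of weight \texorpdfstring{$\aleph_2$}{aleph-2}}

Suppose that a set $M$ is equipped with a map $\Phi$ from its pairs (two-element subsets) to its subsets. A triple in $M$ is \textbf{free} if none of its three elements lies in $\Phi$ of the other two. The absence of points will come from the following theorem of Kuratowski \cite{Kur}.

\begin{lem}[Kuratowski]\label{lem:kur}
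If $|M|\geq\aleph_2$ and $\Phi$ takes finite values, then $M$ contains a free triple.
\end{lem}
\begin{proof}
Take disjoint subsets $M_0,M_1$ of sizes $\aleph_0,\aleph_1$. Choose $z$ outside $M_0\cup M_1$ and outside all $\Phi\{x,y\}$ with $x\in M_0$ and $y\in M_1$. Next choose $y\in M_1$ outside the countable set $\bigcup_{x\in M_0}\Phi\{x,z\}$. Finally choose $x\in M_0$ outside $\Phi\{y,z\}$.
\end{proof}

\begin{defn}[Configuration]
A \textbf{configuration} is a finite set $A$ equipped with a labelling $A\to\omega_2$ and a map $\Phi_A$ from pairs in $A$ to subsets of $A$, such that no triple is free. A morphism $u:A\to B$ is a label-preserving injection with $\Phi_B(u(e))=u(\Phi_A(e))$ for all pairs $e$. Let $\Kcal$ be a skeleton of the resulting category.
\end{defn}

The category $\Kcal$ has $\aleph_2$ objects and finite hom-sets, and the empty configuration is initial. Forbidding free triples in order to bound the size of models, and the amalgamation below, are ideas from \cite{LS}.

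\begin{lem}[Gluing]\label{lem:glue}
Let a finite set $E$ be a union of subsets, called pieces, each carrying the structure of a configuration. Suppose that:
\begin{enumerate}
\item any two pieces agree on the labels of their common elements and on the values of $\Phi$ at their common pairs;
\item if each of the three pairs in a triple lies in some piece, then the triple lies in a single piece.
\end{enumerate}
Then $E$ has the structure of a configuration for which the inclusions of the pieces are morphisms.
\end{lem}
\begin{proof}
By (1), we can define the labels, and $\Phi_E$ on pairs lying in a piece, from the pieces. Put $\Phi_E(e)=E$ for all other pairs $e$. A triple containing such a pair is not free. Any other triple lies in a piece by (2), so it is not free either.
\end{proof}

\begin{para}[The topos]
Given $A\to B$ and $A\to C$ in $\Kcal$, apply Lemma~\ref{lem:glue} to their pushout in sets, with pieces $B$ and $C$. Condition (2) holds because a triple lying in neither piece contains an element of $B\setminus A$ and an element of $C\setminus A$. Write $B*_AC$ for the configuration constructed in that proof. Every span in $\Kcal$ thus has a cocone, so the non-empty sieves form a topology $J_{\mathrm{at}}$ on $\Kcal\op$. We put
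\[\Ecal_2=\Sh(\Kcal\op,J_{\mathrm{at}}).\]
\end{para}

To see that $\Ecal_2$ is locally finitely presentable, we reduce its sheaf condition to a finite one. The zigzags used for this are similar to those of condition (C2$'$) in \cite{Mar}. Write $\iota_1,\iota_2:B\to B*_AB$ for the two inclusions.

\begin{lem}[Zigzags of length four]\label{lem:zigzag}
Let $u:A\to B$ and $g,h:B\to D$ be morphisms of $\Kcal$ with $gu=hu$. Then there are morphisms $j:D\to E$ and $k_0,\dots,k_4:B\to E$ with $k_0=jg$ and $k_4=jh$, and morphisms $r_0,\dots,r_3:B*_AB\to E$, such that $r_i\iota_1=k_i$ and $r_i\iota_2=k_{i+1}$.
\end{lem}
\begin{proof}
Identify $A$ with its images in $B$ and $D$. Let $E$ be the disjoint union of $D$ and three copies $N_1,N_2,N_3$ of $B\setminus A$, and let $j$ be the inclusion. Put $k_0=jg$ and $k_4=jh$. For $i=1,2,3$, let $k_i$ be the identity on $A$ and send $B\setminus A$ to $N_i$.

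For $0\leq i\leq3$ we have $k_i(B)\cap k_{i+1}(B)=A$. So $k_i$ and $k_{i+1}$ define a bijection $r_i$ from $B*_AB$ to $P_i=k_i(B)\cup k_{i+1}(B)$. Make $P_i$ a configuration by transport along $r_i$. It suffices to check that Lemma~\ref{lem:glue} applies to the pieces $D,P_0,\dots,P_3$.

For (1), we have
\[D\cap P_0=k_0(B),\qquad D\cap P_3=k_4(B),\qquad P_{i-1}\cap P_i=k_i(B)\quad(i=1,2,3).\]
On each of these sets, both pieces induce the structure of $B$. On $P_0\cap P_3=k_0(B)\cap k_4(B)$, both pieces agree with $D$. The remaining intersections equal $A$, on which all pieces agree.

For (2), note that an element of $N_i$ lies only in the pieces $P_{i-1}$ and $P_i$. Let $T$ be a triple each of whose pairs lies in some piece. Then $T$ cannot meet both $N_1$ and $N_3$.
\begin{itemize}
\item If $T$ meets $N_2$, then $T\subseteq P_1\cup P_2=A\cup N_1\cup N_2\cup N_3$. Since it misses $N_1$ or $N_3$, it lies in $P_2$ or in $P_1$.
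\item If $T$ misses $N_2$ and meets $N_1$, then $T\subseteq(P_0\cup P_1)\setminus N_2=P_0$. Symmetrically, if it misses $N_2$ and meets $N_3$, then $T\subseteq P_3$.
\item If $T$ misses all the $N_i$, then $T\subseteq D$.\qedhere
\end{itemize}
\end{proof}

\begin{prop}[A finite sheaf condition]\label{prop:sheaf}
A functor $X:\Kcal\to\Set$ is a $J_{\mathrm{at}}$-sheaf if and only if, for every $u:A\to B$, the diagram
\[X(A)\longrightarrow X(B)\rightrightarrows X(B*_AB)\]
is an equalizer.
\end{prop}
\begin{proof}
Call $y\in X(B)$ \emph{$u$-invariant} if $X(g)y=X(h)y$ for all $g,h:B\to D$ with $gu=hu$. By \cite[III.4, Lemma 2]{MM}, $X$ is a sheaf if and only if, for every $u$, each $u$-invariant element is the image of a unique element of $X(A)$. The equalizer condition clearly implies this.

Conversely, let $X$ be a sheaf. Then $X$ sends all morphisms to injections. Suppose that $X(\iota_1)y=X(\iota_2)y$, and let $gu=hu$. In the notation of Lemma~\ref{lem:zigzag}, applying $X(r_i)$ gives $X(k_i)y=X(k_{i+1})y$ for each $i$. Hence $X(jg)y=X(jh)y$. Since $X(j)$ is injective, $X(g)y=X(h)y$. So $y$ is $u$-invariant and comes from a unique element of $X(A)$.
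\end{proof}

\begin{thm}\label{thm:aleph2}
The topos $\Ecal_2$ is non-degenerate, atomic and locally finitely presentable, and it has no points. It has a finitary site with $\aleph_2$ arrows, and its category of finitely presentable objects is equivalent to one with $\aleph_2$ arrows.
\end{thm}
\begin{proof}
The site $(\Kcal\op,J_{\mathrm{at}})$ is atomic, hence finitary, and it has $\aleph_2$ arrows. The topos is non-degenerate because the empty sieve does not cover.

By Proposition~\ref{prop:sheaf}, sheaves are closed under filtered colimits in $[\Kcal,\Set]$. So $\ash P$ is finitely presentable in $\Ecal_2$ whenever $P$ is finitely presentable in $[\Kcal,\Set]$. Every sheaf is a filtered colimit of such objects $\ash P$. Thus $\Ecal_2$ is locally finitely presentable, and its finitely presentable objects are the retracts of the $\ash P$.

Up to isomorphism there are at most $\aleph_2$ such functors $P$. Each is finitely generated and has at most $\aleph_2$ elements. An element of $(\ash P)(A)$ is determined by an arrow $A\to B$ and an element of $P(B)$, so $\ash P$ also has at most $\aleph_2$ elements. Consequently there are at most $\aleph_2$ maps $\ash P'\to\ash P$. A skeleton of the finitely presentable objects therefore has at most $\aleph_2$ arrows.

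Suppose that $p:\Kcal\op\to\Set$ is a point. Write it as a directed colimit of functors $\Kcal(-,A_i)$, and let $M$ be the colimit of the sets $A_i$. The transition maps are injective and preserve labels and $\Phi$. So $M$ inherits a labelling and a finite-valued map $\Phi$ with no free triple.

For $\alpha<\omega_2$, let $B_\alpha$ be the one-element configuration with label $\alpha$. The set $p(\emptyset)$ is a singleton, and $p(B_\alpha)\to p(\emptyset)$ is surjective by continuity. So $B_\alpha$ maps to some $A_i$. Every label therefore occurs in $M$, and $|M|\geq\aleph_2$. This contradicts Lemma~\ref{lem:kur}.

Finally, the skeleton above has exactly $\aleph_2$ arrows, by Corollary~\ref{cor:lfp}.
\end{proof}

Locally finitely presentable categories are continuous \cite{JJ}, so $\Ecal_2$ is exponentiable. Hence $\aleph_1$ is the exact bound in Theorem~\ref{thm:main} and in Corollaries~\ref{cor:finitary}, \ref{cor:exp} and~\ref{cor:lfp}.

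\subsection{No gain for uncountable \texorpdfstring{$\kappa$}{kappa}}

Let $\kappa$ be regular, and suppose that $\Ccal$ has limits of cochains of length $<\kappa$. Following \cite[\S 3.4]{DLR}, a \textbf{$\kappa$-warp} assigns to each object a set of covering presieves, subject to two conditions.
\begin{itemize}
\item The sieves they generate form a coverage.
\item A sieve covers if and only if it contains a multicomposite of these presieves, formed along a continuous cotree with branches of length $<\kappa$.
\end{itemize}
The site is $\kappa$-woven if it has a $\kappa$-warp with at most $\kappa$ presieves on each object.

When $\kappa=\omega$, Corollary~\ref{cor:finitary} allows $\kappa^+$ presieves, provided that they are finite. We now show that the analogue fails for uncountable $\kappa$. The arithmetic assumption below holds for inaccessible $\kappa$, and for every regular $\kappa$ under GCH.

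\begin{thm}\label{thm:kappa}
Let $\kappa$ be an uncountable regular cardinal with $2^{<\kappa}\leq\kappa^+$. There is a site with limits of cochains of length $<\kappa$ and at most $\kappa^+$ arrows, having a $\kappa$-warp in which every presieve is a single arrow, whose topos does not have enough $\kappa$-points.
\end{thm}
\begin{proof}
Consider linear orders $A$ of size $<\kappa$ equipped with a labelling $A\to\kappa^+$ and, for each $b\in A$, a partition of $\{a\mid a<b\}$ into non-empty sets. We call these sets the \emph{blocks of $b$}. A morphism $u$ is a label-preserving order embedding which maps each block of each $b$ \emph{onto} a block of $u(b)$. Let $\Lcal$ be a skeleton of this category.

Chains of length $<\kappa$ have colimits in $\Lcal$, given by unions, and $\emptyset$ is initial. Since $\kappa$ is regular, $(\kappa^+)^{<\kappa}=\kappa^+\cdot2^{<\kappa}=\kappa^+$. So $\Lcal$ has at most $\kappa^+$ arrows.

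Call an element \emph{tame} if it has finitely many blocks, and call an object tame if all its elements are. A \emph{tame extension} is a morphism $A\to B$ whose image is an initial segment and such that every element outside the image is tame. A tame extension does not change the blocks of the elements of $A$. It follows that tame extensions are closed under composition and under transfinite composites of length $<\kappa$, and that a tame extension of a tame object is tame.

Given a tame extension $A\to B$ and any morphism $A\to A'$, form $B'$ by placing $B\setminus A$ above $A'$. The elements of $A'$ keep their blocks. Each $b\in B\setminus A$ keeps its blocks from $B$ and gains the single further block $A'\setminus A$, if that set is non-empty. Then $A'\to B'$ is a tame extension, and the morphism $B\to B'$ completes a commutative square.

Hence the sieves containing a tame extension form a topology $J$ on $\Ccal=\Lcal\op$. The individual tame extensions form a $\kappa$-warp for $J$, since a cotree built from them is a single cochain.

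For an object $A$, an element $b\in A$ and $n<\omega$, define sieves on $A$ in $\Ccal$ by
\begin{align*}
W(A)&=\{u:A\to B\mid B\text{ is not tame}\},\\
X_n(A,b)&=\{u:A\to B\mid u(b)\text{ has at least }n\text{ blocks}\}.
\end{align*}
They are closed, by the properties of tame extensions above, and $\bigcap_nX_n(A,b)\subseteq W(A)$. As $\emptyset$ is tame, $W(\emptyset)$ is a proper subobject of the terminal sheaf. We show that every $\kappa$-point $p$ sends it to a singleton. The $\kappa$-points are then not jointly conservative.

Suppose instead that $p^*W(\emptyset)$ is empty. Then $p(B)=\emptyset$ whenever $B$ is not tame, so $p^*W(A)=\emptyset$ for every $A$. Write $p$ as a directed colimit of functors $\Lcal(-,A_i)$, with canonical elements $u_i\in p(A_i)$. Let $M$ be the union of the $A_i$, with its induced order, labels and blocks. Each block in $M$ is the image of a block in some $A_i$, so it has size $<\kappa$.

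If some $b\in A_i$ had infinitely many blocks in $M$, then $u_i$ would lift to every $X_n(A_i,b)$. Since $\kappa$ is uncountable, $p^*$ preserves countable intersections of subobjects. So $u_i$ would lift to $W(A_i)$, which is impossible.

Every element of $M$ therefore has fewer than $\kappa$ predecessors. A subset of size $\kappa$ must then be cofinal, which forces $|M|\leq\kappa$. On the other hand, the morphism from $\emptyset$ to any one-element object is a tame extension. By continuity, all $\kappa^+$ labels occur in $M$. This is a contradiction.
\end{proof}

\begin{thebibliography}{DPSS09}

\bibitem[AGV72]{SGA4} M.~Artin, A.~Grothendieck and J.-L.~Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas} (SGA~4), Tome~2, Lecture Notes in Math.~270, Springer, 1972.

\bibitem[DPSS09]{DPSS} C.~Delhomm\'e, M.~Pouzet, G.~S\'agi and N.~Sauer, Representation of ideals of relational structures, \emph{Discrete Math.} 309 (2009).

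\bibitem[DLR24]{DLR} I.~Di Liberti and M.~Rogers, Topoi with enough points, arXiv:2403.15338.

\bibitem[Esp20]{Esp} C.~Esp\'indola, Infinitary generalizations of Deligne's completeness theorem, \emph{J. Symb. Log.} 85 (2020); arXiv:1709.01967.

\bibitem[EK23]{EK} C.~Esp\'indola and K.~Kanalas, Every theory is eventually of presheaf type, arXiv:2312.12356.

\bibitem[Fro60]{Fro} Z.~Frol\'ik, Generalizations of the $G_\delta$-property of complete metric spaces, \emph{Czechoslovak Math. J.} 10 (1960).

\bibitem[HL78]{HL} K.~H.~Hofmann and J.~D.~Lawson, The spectral theory of distributive continuous lattices, \emph{Trans. Amer. Math. Soc.} 246 (1978).

\bibitem[JJ82]{JJ} P.~T.~Johnstone and A.~Joyal, Continuous categories and exponentiable toposes, \emph{J. Pure Appl. Algebra} 25 (1982).

\bibitem[Kni78]{Kni} J.~Knight, Prime and atomic models, \emph{J. Symb. Log.} 43 (1978).

\bibitem[KMS16]{KMS} J.~Knight, A.~Montalb\'an and N.~Schweber, Computable structures in generic extensions, \emph{J. Symb. Log.} 81 (2016); arXiv:1405.7456.

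\bibitem[Kur51]{Kur} C.~Kuratowski, Sur une caract\'erisation des alephs, \emph{Fund. Math.} 38 (1951).

\bibitem[LS93]{LS} M.~C.~Laskowski and S.~Shelah, On the existence of atomic models, \emph{J. Symb. Log.} 58 (1993); arXiv:math/9301210.

\bibitem[MM92]{MM} S.~Mac Lane and I.~Moerdijk, \emph{Sheaves in Geometry and Logic}, Springer, 1992.

\bibitem[MR77]{MR} M.~Makkai and G.~E.~Reyes, \emph{First Order Categorical Logic}, Lecture Notes in Math.~611, Springer, 1977.

\bibitem[Mar25]{Mar} J.~Marqu\`es, Atomic toposes with co-well-founded categories of atoms, \emph{Theory Appl. Categ.} 44 (2025), no.~15. References are to the version arXiv:2406.14346.

\bibitem[Rog21]{Rog} M.~Rogers, \emph{Toposes of Monoid Actions}, PhD thesis, arXiv:2112.10198.

\end{thebibliography}

\end{document}
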